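\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
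\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Rational curves on noncommutative varieties of large PI degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative projective geometry, maximal orders, PI degree, rational curves, Kodaira dimension}
\subjclass[2020]{14A22, 14E30, 16H10, 16R20, 16S38}

\begin{abstract}
Artin's conjecture predicts that a noncommutative projective surface which is far from commutative is ruled or rational. We prove a quantitative form of this principle in every dimension, for graded domains of characteristic zero that are finite over their centres. Fix the Hilbert series and the degree of one central element of positive degree. If the PI degree $N$ is large, then the central variety, of dimension $d$, is covered by rational curves of degree $O(N^{-2/d})$, and the canonical class of the order is not pseudo-effective. Nothing is assumed about singularities, and the exponent is optimal for every even $d$.

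As a consequence, log terminal noncommutative varieties of general type have PI degree bounded in terms of their Hilbert series. The same holds for Calabi--Yau varieties with a central element of fixed positive degree. Limits of such algebras are therefore again PI.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

In Artin's conjectural classification of noncommutative projective surfaces \cite{Ar}, a function skewfield that is infinite over its centre comes either from a ruled surface or from the Sklyanin plane. In other words, only surfaces with many rational curves should be able to move far from commutativity. Here we establish a version of this principle for varieties of any dimension.

The elliptic algebras of Rogalski, Sierra and Stafford \cite{RSS} show what to look for. Such an algebra $T$ has a central element $g\in T_1$ for which $T/gT$ is a twisted homogeneous coordinate ring $B(E,\mathcal M,\tau)$ of an elliptic curve. Its Hilbert series does not depend on $\tau$. In the main examples, which are built from Sklyanin algebras, one can specialise $\tau$ to a translation of finite order, and $T$ then becomes finite over its centre \cite{ATV,Ra2}. The PI degrees of these specialisations are unbounded, and their centres are covered by rational curves. One may ask whether the first of these facts forces the second.

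\begin{question}\label{qu}
What can be said about graded domains that have a fixed Hilbert series but arbitrarily large PI degree?
\end{question}

Throughout, $\kk$ is an algebraically closed field of characteristic zero. Let $A=\kk\oplus A_1\oplus\cdots$ be a finitely generated graded domain that is finite over its centre, with $\GKdim A=d+1\geq2$ and PI degree $N$. We need only two coefficients of the Hilbert series $h_A(t)$. They are defined by
\begin{equation}\label{eq:mukappa}
h_A(e^{-x})=\frac{\mu}{x^{d+1}}\Bigl(1-\frac{\kappa}{2}\,x+O(x^2)\Bigr)\qquad\text{as }x\to0.
\end{equation}
Thus $\mu$ is the multiplicity, and $\kappa=-\ell$ if $A$ is Artin--Schelter Gorenstein with Gorenstein parameter $\ell$. Let $r$ be the greatest common divisor of the degrees of the nonzero homogeneous central elements. In particular, $r=1$ whenever $A_1$ contains a nonzero central element. Finally, let $X$ be the normalisation of $\Proj Z(A)$, and let $L$ be the ample $\QQ$-divisor class on $X$ given by $\sO_X(1)$.

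\begin{theorem}\label{ithm:curves}
{\rm (Theorem~\ref{thm:curves})}
There is a constant $c$, depending only on $d$, such that at least one of the following holds.
\begin{enumerate}
\item $N^2\leq c\,r\mu\,(r+|\kappa|)^d$.
\item Through a general point of $X$ there is a rational curve $C$ with $L\cdot C\leq c\,(r\mu/N^2)^{1/d}$.
\end{enumerate}
\end{theorem}

The algebra $A$ need not be a maximal order or be generated in degree one, and it is subject to no homological condition. When $r=1$ the curves in Part (2) support modules of GK-dimension $2$ and multiplicity $O(N^{1-2/d})$; see Corollary~\ref{cor:modules}. These play the r\^ole of the line modules over a Sklyanin algebra.

Rational curves on $X$ are only part of the picture, since an order of general type may well have a rational centre. The canonical class of $A$ is $K_X+\Delta$, where $\Delta$ is the ramification divisor of Definition~\ref{def:Delta}. Our second theorem shows that this class must also be negative. Its hypotheses are made precise in Definition~\ref{def:psef}. We write $\delta(X)\geq 1$ for the least degree of a projective variety birational to $X$.

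\begin{theorem}\label{ithm:psef}
{\rm (Theorem~\ref{thm:psef})}
There is a constant $c$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If the canonical class of $A$ is pseudo-effective, then $\delta(X)\,N^2\leq c\,r\mu\,(r+\kappa)^d$.
\item If the canonical class of $A$ is big and $A_1\neq0$, then $\delta(X)\,N\leq c\,\mu\kappa^d$.
\end{enumerate}
\end{theorem}

So in these cases both the PI degree and the birational type of the centre are bounded. Part (1) applies to every log terminal maximal order with a nonzero plurigenus (Proposition~\ref{prop:pluri}). The following is a special case.

\begin{corollary}\label{icor:gor}
{\rm (Corollary~\ref{cor:gor})}
Suppose that $A$ is a log terminal maximal order with $A_1\neq0$, and is Artin--Schelter Gorenstein with parameter $\ell$. If $\ell=0$ then $N^2\leq c\,\mu r^{d+1}$, and if $\ell<0$ then $N\leq c\,\mu|\ell|^d$.
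\end{corollary}

The case $\ell=0$ is that of noncommutative Calabi--Yau varieties, as studied in \cite{Ka}. For $\ell>0$ there is no bound, as the Sklyanin algebras show. Because our bounds are uniform, they also constrain algebras that are not PI.

\begin{corollary}\label{icor:family}
{\rm (Corollary~\ref{cor:family})}
Consider a flat family of connected graded algebras over an irreducible affine variety, with a central element of positive degree that is nonzero in each fibre. Suppose that the generic fibre is not PI. Then, over a dense open subset of the base, every fibre $A$ as above has a uniruled centre and a canonical class that is not pseudo-effective.
\end{corollary}

These results fall short of a birational classification. They reach algebras that are not PI only through PI specialisations in characteristic zero, so they say nothing about algebras of differential operators, and they do not identify the function skewfield of a limit. The dependence on $r$ cannot be removed (Example~\ref{ex:r}).

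We now describe the relation to earlier work. Artin's conjecture was motivated by deformations of surfaces and of orders on them; see \cite{Ar} and the survey \cite{SV}. Ingalls \cite{In} classified the orders on surfaces that admit a Poisson structure, which is the infinitesimal counterpart of Question~\ref{qu} for $d=2$. Rains \cite{Ra1} described the centres of the ruled examples, and Chan and Nyman \cite{CN} studied rational curves on noncommutative surfaces. The canonical class of an order and its minimal model program are developed in \cite{CK,CI} for surfaces, and in \cite{C+,GI} in higher dimensions. Those papers treat one order at a time. Our contribution is an estimate that is uniform in the PI degree.

The proof is short, but it rests on deep commutative results, chiefly Birkar's theorem on polarised varieties \cite{Bi}. The algebra supplies two facts. The volume of $L$ is $r\mu/N^2$, and so is very small. On the other hand, the denominators of $L$ are paid for by the ramification, whose degree is controlled by $\kappa$. If $X$ had no rational curves of low degree, then rounding would produce an integral adjoint divisor whose volume is smaller than Birkar's theorem allows. The device of running a minimal model program with the boundary scaled down, in order to reach a model with bounded singularities, is in the spirit of arguments in \cite{Bi}.

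\subsection*{Organisation of the paper}
Section~\ref{BASIC} translates the Hilbert series into intersection numbers on $X$. Section~\ref{VOLUME} proves the inequality on which everything else depends. Theorem~\ref{ithm:curves} is deduced in Section~\ref{CURVES} and Theorem~\ref{ithm:psef} in Section~\ref{PSEF}. Section~\ref{GOR} treats Gorenstein algebras and families, and Section~\ref{EXAMPLES} gives examples showing that the statements are sharp. An index of notation follows.

\section{Basic properties}\label{BASIC}

We first fix the class of algebras under consideration and attach a log variety to each of them.

\begin{hypothesis}\label{hyp}
Let $A$ be a finitely generated connected graded $\kk$-algebra. Assume that $A$ is a domain, that it is a finite module over its centre, and that $\GKdim A=d+1\geq2$.
\end{hypothesis}

Let $F$ be the field of fractions of $Z(A)$. Then $Q=A\otimes_{Z(A)}F$ is a division algebra of dimension $N^2$ over $F$. The integral closure $R$ of $Z(A)$ in $F$ is a finitely generated connected graded domain, and $X=\Proj R$ is a normal projective variety of dimension $d$.

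Choose a homogeneous element $0\neq u\in F$ of degree $r$. By Demazure's theorem \cite{De}, there is an ample $\QQ$-divisor $H=\sum h_EE$ on $X$ such that
\[
R=\bigoplus_{n\geq0}H^0\bigl(X,\lfloor nH\rfloor\bigr)\,u^n .
\]
We put $L=H/r$. For a prime divisor $E\subset X$, let $q_E$ be the denominator of $h_E$. The homogeneous height one primes $\pp_E$ of $R$ correspond to the prime divisors of $X$, and the valuation at $\pp_E$ is given by
\begin{equation}\label{eq:val}
v_E(\phi u^n)=q_E\bigl(\ord_E\phi+nh_E\bigr)\qquad\text{for }\phi\in\kk(X)^\times .
\end{equation}

Let $\Gamma$ be a maximal $R_{\pp_E}$-order in $Q$, with Jacobson radical $J$. Then $J$ is invertible and $J^{f_E}=\pp_E\Gamma$ for an integer $f_E\geq1$. This \emph{ramification index} does not depend on $\Gamma$, and it equals $1$ for all but finitely many $E$; see \cite{Re}.

\begin{definition}\label{def:Delta}
Put $n_E=q_Ef_E$. The \emph{ramification divisor} of $A$ is $\Delta=\sum_E(1-1/n_E)E$.
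\end{definition}

Thus $\Delta$ records the denominators of $H$ as well as the ramification of $Q$. This will be essential.

If $M$ is a finitely generated graded module of positive rank over $R$ or $Z(A)$, we define $\mu(M)$ and $\kappa(M)$ as in \eqref{eq:mukappa}. For a torsion $R$-module, $\len_E$ denotes the length at $\pp_E$.

\begin{lemma}\label{lem:hilbert}
\begin{enumerate}
\item $\mu(R)=L^d/r$ and $\kappa(R)L^d=\bigl(K_X+\sum_E(1-1/q_E)E\bigr)\cdot L^{d-1}$.
\item If $M$ is a finitely generated graded torsion $R$-module, then
\[
h_M(e^{-x})=x^{-d}\sum_E\len_E(M)\,\frac{E\cdot L^{d-1}}{rq_E}+O(x^{1-d}).
\]
\item If $M\neq0$ is a finitely generated graded torsionfree $R$-module and $M^*=\Hom_R(M,R)$, then $\kappa(M)+\kappa(M^*)=2\kappa(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\{nH\}=nH-\lfloor nH\rfloor$. Since $X$ is smooth in codimension one, Riemann--Roch gives
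\[
\dim R_{rn}=\frac{H^d}{d!}\,n^d-\frac{\bigl(\frac12K_X+\{nH\}\bigr)\cdot H^{d-1}}{(d-1)!}\,n^{d-1}+\cdots
\]
for $n\gg0$, where the omitted terms form a quasi-polynomial of degree at most $d-2$. The coefficient of $E$ in $\{nH\}$ is periodic in $n$, with mean $\frac12(1-1/q_E)$. Multiplying by $e^{-rnx}$ and summing, we obtain
\[
h_R(e^{-x})=\frac{H^d}{(rx)^{d+1}}-\frac{\bigl(K_X+\sum(1-1/q_E)E\bigr)\cdot H^{d-1}}{2\,(rx)^d}+O(x^{1-d}).
\]
This is the assertion.

(2) By taking a prime filtration we may assume that $M=R/\pp_E$. This is a graded domain whose $\Proj$ is $E$, and by \eqref{eq:val} its degrees generate the group $rq_E\mathbb Z$. Hence $\dim M_j\sim(E\cdot L^{d-1})\,j^{d-1}/(d-1)!$ along the multiples $j$ of $rq_E$, and $M_j=0$ for all other $j$. Now sum over $j$.

(3) The formula holds for graded free modules. In general, choose a graded free submodule $G\subseteq M$ of full rank. The modules $M/G$ and $G^*/M^*$ have the same length at each $\pp_E$. By Part (2), the series $h_M+h_{M^*}$ and $h_G+h_{G^*}$ therefore agree up to $O(x^{1-d})$.
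\end{proof}

The next result contains all that the proofs of Theorem~\ref{ithm:curves} and Theorem~\ref{ithm:psef}(1) need to know about $A$.

\begin{proposition}\label{prop:numerics}
Let $A$ satisfy Hypothesis~\ref{hyp}. Then
\[
L^d=\frac{r\mu}{N^2}\qquad\text{and}\qquad(K_X+\Delta)\cdot L^{d-1}\leq\kappa\,L^d .
\]
\end{proposition}

\begin{proof}
The ring $\Lambda=RA\subset Q$ is a graded $R$-order. Both $A$ and $\Lambda$ have rank $N^2$ over $Z(A)$, so $\mu=\mu(\Lambda)=N^2\mu(R)$. By Lemma~\ref{lem:hilbert}(1), this is the first formula. Also $\kappa(\Lambda)\leq\kappa$, because $A\subseteq\Lambda$.

The reduced trace form embeds $\Lambda$ in $\Lambda^*$ and preserves degrees. We claim that
\begin{equation}\label{eq:disc}
\len_E(\Lambda^*/\Lambda)\geq N^2(1-1/f_E).
\end{equation}
Choose a maximal $R_{\pp_E}$-order $\Gamma\supseteq\Lambda_{\pp_E}$, with radical $J$. Then $\Lambda_{\pp_E}\subseteq\Gamma\subseteq\Gamma^*\subseteq\Lambda_{\pp_E}^*$. Elements of $J$ are nilpotent modulo $\pp_E\Gamma$, so their traces lie in the maximal ideal of $R_{\pp_E}$. Hence $J^{1-f_E}\subseteq\Gamma^*$. Each $J^i/J^{i+1}$ has length $N^2/f_E$ over $R_{\pp_E}$, and \eqref{eq:disc} follows.

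By Lemma~\ref{lem:hilbert}(3), the coefficient of $x^{-d}$ in $h_{\Lambda^*/\Lambda}(e^{-x})$ is
\[
\tfrac{\mu}{2}\bigl(\kappa(\Lambda)-\kappa(\Lambda^*)\bigr)=\mu\bigl(\kappa(\Lambda)-\kappa(R)\bigr).
\]
We compute the same coefficient by Lemma~\ref{lem:hilbert}(2) and \eqref{eq:disc}, and divide by $N^2/r$. This gives
\[
\bigl(\kappa(\Lambda)-\kappa(R)\bigr)L^d\ \geq\ \sum_E\frac{1-1/f_E}{q_E}\,E\cdot L^{d-1}.
\]
Add the formula for $\kappa(R)L^d$. The coefficient of $E$ becomes $(1-1/q_E)+(1-1/f_E)/q_E=1-1/n_E$, so $(K_X+\Delta)\cdot L^{d-1}\leq\kappa(\Lambda)L^d\leq\kappa L^d$.
\end{proof}

\section{A lower bound for volumes}\label{VOLUME}

We use the standard terminology of \cite{KM}. A pair is \emph{$\epsilon$-lc} if all of its log discrepancies are at least $\epsilon$. In particular, a smooth variety with a simple normal crossing (snc) boundary is $\epsilon$-lc when the coefficients are at most $1-\epsilon$. We need the following case of Birkar's theorem.

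\begin{theorem}\label{thm:birkar}
{\rm (\cite[Theorem~1.1]{Bi})}
Given $d$ and $\epsilon>0$, there is an integer $b=b(d,\epsilon)$ with the following property. Let $V$ be a projective $\epsilon$-lc variety of dimension $d$. Let $P$ be a nef and big integral Weil divisor on $V$ such that $P-K_V$ is pseudo-effective. Then $|bP|$ defines a birational map.\qed
\end{theorem}

This cannot be applied directly to $X$ and $L$, since the singularities of $X$ and the denominators of $L$ are both unbounded. The next lemma gets around both problems.

\begin{lemma}\label{lem:round}
Given $d$ and $m\geq1$, there is a constant $c_1=c_1(d,m)$ with the following property. Let $W$ be a smooth projective variety of dimension $d$. Let $\Theta$ be a $\QQ$-divisor with coefficients in $[0,1)$ such that $m\Theta$ is integral, and let $M$ be a semiample $\QQ$-divisor. Put $B=\lceil2mM\rceil-2mM$. Assume that $\Theta+B$ has snc support and that $K_W+\Theta+M$ is big. Then
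\[
\delta(W)\leq c_1\vol\Bigl(K_W+\Theta+\frac{B}{2m}+M\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/2m$. The coefficients of $\Theta$ are at most $1-2\epsilon$ and those of $B$ lie in $[0,1)$. So the coefficients of $\Theta+\epsilon B$ are at most $1-\epsilon$. Let $M'=M''/j$, where $M''$ is a general member of $|jM|$ and $j$ is large and divisible. By Bertini's theorem, $(W,\Theta+\epsilon B+M')$ is $\epsilon$-lc.

Now consider the \emph{integral} divisor
\[
P=2m(K_W+\Theta)+\lceil2mM\rceil\ \sim_{\QQ}\ 2m\,(K_W+\Theta+\epsilon B+M').
\]
It is big, and so is
\[
P-K_W=(2m-1)(K_W+\Theta+M)+\Theta+B+M .
\]
By \cite[Theorem~1.2]{BCHM}, a klt pair of log general type has a $\QQ$-factorial log terminal model. Let $W\dashrightarrow V$ be such a model for $(W,\Theta+\epsilon B+M')$. Log discrepancies do not decrease on passing to this model, nor on discarding the boundary. Hence $V$ is $\epsilon$-lc.

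The map $W\dashrightarrow V$ extracts no divisors. The pushforward $P_V$ of $P$ is therefore integral, and $P_V-K_V$ is big. By the choice of $V$, the divisor $P_V$ is nef and big, with the same volume as $P$. By Theorem~\ref{thm:birkar}, $|bP_V|$ defines a birational map. Its image has degree at most $b^d\vol(P)$, so we may take $c_1=(2mb)^d$.
\end{proof}

Volumes are bounded from above by the following standard inequality.

\begin{lemma}\label{lem:KT}
Let $P$ be a big $\QQ$-divisor and $L$ a nef and big $\QQ$-divisor on a smooth projective variety of dimension $d$. If $P\cdot L^{d-1}\leq tL^d$, then $t>0$ and $\vol(P)\leq t^dL^d$.
\end{lemma}

\begin{proof}
By Fujita approximation \cite[Theorem~11.4.4]{La}, on some blowup $P$ is the sum of an effective divisor and an ample divisor $P_0$, with $P_0^d$ as close as we please to $\vol(P)$. Then $0<P_0\cdot L^{d-1}\leq tL^d$. Now use the inequality $P_0^d\,(L^d)^{d-1}\leq(P_0\cdot L^{d-1})^d$ from \cite[Theorem~1.6.1]{La}.
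\end{proof}

We return to the algebra $A$. By a \emph{resolution} we mean a projective birational morphism $\pi\colon W\to X$ with $W$ smooth, such that the exceptional locus and the strict transform of the support of $\Delta$ together form an snc divisor $\Sigma$. We also write $L$ and $H$ for the pullbacks of these divisors to $W$. Note that $H$ is integral outside $\Sigma$.

\begin{proposition}\label{prop:master}
Let $A$ satisfy Hypothesis~\ref{hyp} and let $\pi\colon W\to X$ be a resolution. Let $\Theta=\sum\theta_EE$ be supported on $\Sigma$, with coefficients in $[0,1)$ and with $m\Theta$ integral. Suppose that each prime divisor $E$ of $X$ satisfies one of the conditions
\[
\text{\rm(a)}\ \ \theta_E\leq1-\frac1{n_E}\ \text{ and }\ q_E\mid m;
\qquad\qquad
\text{\rm(b)}\ \ \theta_E+\frac1{2m}\leq1-\frac1{n_E}.
\]
Let $\lambda$ be a positive multiple of $r$ for which $K_W+\Theta+\lambda L$ is big. Then $\kappa+\lambda>0$ and
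\[
\delta(X)\,N^2\leq c_1(d,m)\,r\mu\,(\kappa+\lambda)^d .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:round} to $M=\lambda L$. This is an integral multiple of $H$, so $B$ is supported on $\Sigma$. Under condition (a) the coefficient of $E$ in $B$ is zero, and under condition (b) it is less than one. In either case the coefficient of $E$ in $\Theta+B/2m$ is at most $1-1/n_E$. Thus $\pi_*(\Theta+B/2m)\leq\Delta$. By the projection formula and Proposition~\ref{prop:numerics},
\[
\Bigl(K_W+\Theta+\frac{B}{2m}+M\Bigr)\cdot L^{d-1}\ \leq\ (K_X+\Delta+\lambda L)\cdot L^{d-1}\ \leq\ (\kappa+\lambda)L^d .
\]
Lemmas~\ref{lem:round} and~\ref{lem:KT} give $\delta(X)\leq c_1(\kappa+\lambda)^dL^d$. Finally, $L^d=r\mu/N^2$.
\end{proof}

Exceptional divisors have degree zero against $L^{d-1}$. This is why the singularities of $X$ play no part.

\section{Rational curves on the centre}\label{CURVES}

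Throughout this section $A$ satisfies Hypothesis~\ref{hyp}. We use two results on a smooth projective variety $W$ of dimension $d$.
\begin{itemize}
\item A divisor that is not pseudo-effective has negative degree on the general member of some covering family of irreducible curves \cite[Theorem~2.2]{BDPP}.
\item Suppose that $C_0$ is an irreducible curve with $K_W\cdot C_0<0$, and that $L$ is nef. Then through every point of $C_0$ there is a rational curve $C$ with $L\cdot C\leq2d\,(L\cdot C_0)/(-K_W\cdot C_0)$. This is the theorem of Miyaoka and Mori; see \cite{MM} and \cite[Theorem~II.5.8]{Ko}.
\end{itemize}

\begin{theorem}\label{thm:curves}
Let $c_1=c_1(d,1)$. At least one of the following holds.
\begin{enumerate}
\item $N^2\leq2^dc_1\,r\mu\,(r+|\kappa|)^d$.
\item Through a general point of $X$ there is a rational curve $C$ with $L\cdot C\leq4d\,(c_1r\mu/N^2)^{1/d}$.
\end{enumerate}
\end{theorem}

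\begin{proof}
Put $t=\frac12\bigl(N^2/c_1r\mu\bigr)^{1/d}$ and suppose that (1) fails. This means that $r+|\kappa|<t$. Let $W$ be a resolution of $X$. We claim that $K_W+tL$ is not pseudo-effective.

Suppose that it is, and let $\lambda$ be the multiple of $r$ with $t<\lambda\leq t+r$. Then $K_W+\lambda L$ is big. We apply Proposition~\ref{prop:master} with $\Theta=0$ and $m=1$. Condition (a) holds if $q_E=1$, and condition (b) holds if $q_E\geq2$. We obtain
\[
N^2\leq c_1r\mu(\kappa+\lambda)^d<c_1r\mu(2t)^d=N^2,
\]
which is absurd. This proves the claim.

There is therefore a covering family of curves $C_0$ on $W$ with $-K_W\cdot C_0>t\,L\cdot C_0$. By the theorem of Miyaoka and Mori, a general point of $W$ lies on a rational curve $C$ with $L\cdot C\leq2d/t$. Since the point is general, $C$ is not contracted by $\pi$. Its image in $X$ is the curve required in (2).
\end{proof}

These curves give modules over $A$.

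\begin{corollary}\label{cor:modules}
Suppose that $r=1$ and that Theorem~\ref{thm:curves}(1) fails. Then a general point of $X$ lies on a rational curve that supports a cyclic graded $A$-module of GK-dimension $2$ and multiplicity at most $4d\,(c_1\mu)^{1/d}N^{1-2/d}$.
\end{corollary}

\begin{proof}
After inverting a suitable homogeneous central element, $A$ becomes $\mathcal D[u^{\pm1}]$, where $\mathcal D$ is an Azumaya algebra of degree $N$ on an open subset $U\subseteq X$. Take a curve $C$ as in Theorem~\ref{thm:curves}(2) that meets $U$. By Tsen's theorem, $\mathcal D\otimes\kk(C)\cong M_N(\kk(C))$. Hence $\kk(C)[u^{\pm1}]^{\oplus N}$ is a graded $A$-module. Any nonzero cyclic graded submodule has rank $N$ on the cone over $C$. It therefore has GK-dimension $2$ and multiplicity $N(L\cdot C)$.
\end{proof}

For surfaces this bound is independent of the PI degree.

\section{Algebras with pseudo-effective canonical class}\label{PSEF}

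We now take the ramification into account. As $K_X+\Delta$ need not be $\QQ$-Cartier, its positivity has to be measured on a resolution.

\begin{definition}\label{def:psef}
The canonical class of $A$ is \emph{pseudo-effective}, respectively \emph{big}, if there are a resolution $\pi\colon W\to X$ and a $\QQ$-divisor $\Delta_W$ with coefficients in $[0,1)$ such that $\pi_*\Delta_W=\Delta$ and $K_W+\Delta_W$ is pseudo-effective, respectively big.
\end{definition}

By increasing the coefficients of the exceptional divisors, we may always arrange that the coefficients of $\Delta_W$ lie in the set $\Phi=\{1-1/n : n\geq1\}$.

\begin{remark}\label{rem:psef}
(1) Suppose that $(X,\Delta)$ is klt and that $K_X+\Delta$ is pseudo-effective, or big. Then the same is true of the canonical class of $A$. Indeed, one can take for $\Delta_W$ the positive part of $\pi^*(K_X+\Delta)-K_W$.

(2) Suppose that $r=1$, and let $D$ be the function skewfield of $A$. Then $Q=D\otimes_{\kk(X)}F$. By \eqref{eq:val}, passing from $E$ to $\pp_E$ multiplies the residue of the Brauer class by $q_E$, and the residue field extension is purely transcendental. So $n_E$ is the least common multiple of $q_E$ and the ramification index of $D$ along $E$. It follows that the canonical class of $A$ is pseudo-effective whenever $D$ has nonnegative Kodaira dimension in the sense of \cite{CI,GI}.
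\end{remark}

The integers $n_E$ are not bounded in advance, so $\Delta_W$ cannot serve as $\Theta$ in Proposition~\ref{prop:master}. We truncate it by means of the following results of Hacon, McKernan and Xu. Here DCC and ACC stand for the descending and ascending chain conditions.

\begin{theorem}\label{thm:HMX}
{\rm (\cite[Theorems~1.1, 1.3 and~1.5]{HMX})}
Fix $d$ and a DCC set $I\subseteq[0,1]$. Consider projective log canonical pairs $(V,\Gamma)$ of dimension at most $d$ with coefficients in $I$.
\begin{enumerate}
\item The log canonical thresholds of effective integral $\QQ$-Cartier divisors with respect to such pairs form an ACC set.
\item The coefficients that occur in those pairs with $K_V+\Gamma\equiv0$ form a finite set.
\item There is an integer $b$ such that $|\lfloor b(K_V+\Gamma)\rfloor|$ defines a birational map whenever $K_V+\Gamma$ is big.\qed
\end{enumerate}
\end{theorem}

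The next lemma is a variant of the usual argument for pseudo-effective thresholds; compare \cite{Go}. For a boundary $\Gamma$ and $t\in[0,1]$, let $\Gamma_{\leq t}$ be obtained by lowering to $t$ each coefficient that exceeds $t$.

\begin{lemma}\label{lem:truncate}
There is an integer $n_0=n_0(d)$ with the following property. Let $W$ be a smooth projective variety of dimension $d$, and let $\Gamma$ be an snc boundary with coefficients in $\Phi$. If $K_W+\Gamma$ is pseudo-effective, then so is $K_W+\Gamma_{\leq1-1/n_0}$.
\end{lemma}

\begin{proof}
Consider triples $(G,\Gamma_G,S_G)$, where $(G,\Gamma_G)$ is a projective log canonical pair of dimension at most $d$ with coefficients in $\Phi$, and $S_G\neq0$ is a reduced $\QQ$-Cartier divisor having no component in common with $\Gamma_G$. Let $\mathcal T$ be the set of numbers $s$ for which there is such a triple satisfying one of the following:
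\begin{enumerate}
\item[(i)] $s$ is the log canonical threshold of $S_G$ with respect to $(G,\Gamma_G)$;
\item[(ii)] $(G,\Gamma_G+sS_G)$ is log canonical and $K_G+\Gamma_G+sS_G\equiv0$.
\end{enumerate}
The numbers of type (i) satisfy ACC by Theorem~\ref{thm:HMX}(1). So do those of type (ii), because the union of $\Phi$ with a strictly increasing sequence of them would be a DCC set violating Theorem~\ref{thm:HMX}(2). Choose $n_0$ so that $\mathcal T$ does not meet the open interval $(1-1/n_0,1)$.

Let $t_0$ be the least $t\in[0,1]$ for which $K_W+\Gamma_{\leq t}$ is pseudo-effective. Then $t_0<1$, since the coefficients of $\Gamma$ are less than $1$. Suppose that $t_0>1-1/n_0$. Choose a rational number $t\in(1-1/n_0,t_0)$ such that no coefficient of $\Gamma$ lies in $[t,t_0)$. For $s\in[t,t_0]$ we can then write $\Gamma_{\leq s}=\Gamma'+sS$, where $S$ is reduced and $\Gamma'$ has coefficients in $\Phi$.

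The pair $(W,\Gamma'+tS)$ is klt and its log canonical divisor is not pseudo-effective. By \cite[Corollary~1.3.3]{BCHM}, there is a minimal model program for this pair that ends in a Mori fibre space. We keep the same names for the pushforwards of divisors. On the curves in the fibres, $K+\Gamma'+tS$ is negative, while the pseudo-effective divisor $K+\Gamma'+t_0S$ is nonnegative. So $S$ is positive on these curves, and $K+\Gamma'+sS$ is trivial on them for some $s\in(t,t_0]$.

Restrict to a general fibre $G$. Then $S|_G\neq0$ and $(G,(\Gamma'+tS)|_G)$ is klt. If $(G,(\Gamma'+sS)|_G)$ is log canonical, then $s\in\mathcal T$. If it is not, then the log canonical threshold of $S|_G$ is an element of $\mathcal T\cap(t,s)$. Both cases contradict the choice of $n_0$. Hence $t_0\leq1-1/n_0$.
\end{proof}

\begin{theorem}\label{thm:psef}
There is a constant $c=c(d)$ such that the following hold for every algebra $A$ satisfying Hypothesis~\ref{hyp}.
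\begin{enumerate}
\item If the canonical class of $A$ is pseudo-effective, then $\delta(X)\,N^2\leq c\,r\mu\,(r+\kappa)^d$.
\item If the canonical class of $A$ is big and $A_1\neq0$, then $\delta(X)\,N\leq c\,\mu\kappa^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W$ and $\Delta_W$ as in Definition~\ref{def:psef}, with coefficients in $\Phi$.

(1) Let $n_0$ be given by Lemma~\ref{lem:truncate}. Put $m=(n_0+1)!$ and $\Theta=(\Delta_W)_{\leq1-1/n_0}$. Then $m\Theta$ is integral and $K_W+\Theta$ is pseudo-effective, so $K_W+\Theta+rL$ is big.

We check the remaining hypothesis of Proposition~\ref{prop:master}. Let $E$ be a prime divisor of $X$. If $n_E\leq n_0$, then $\theta_E=1-1/n_E$ and $q_E$ divides $m$, so condition (a) holds. If $n_E>n_0$, then
\[
\theta_E+\frac1{2m}\ \leq\ 1-\frac1{n_0}+\frac1{n_0(n_0+1)}\ =\ 1-\frac1{n_0+1}\ \leq\ 1-\frac1{n_E},
\]
so condition (b) holds. The proposition, with $\lambda=r$, gives the result.

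(2) By Proposition~\ref{prop:numerics} and Lemma~\ref{lem:KT}, we have $\vol(K_W+\Delta_W)\leq\kappa^dr\mu/N^2$. By Theorem~\ref{thm:HMX}(3), it follows that $\delta(X)N^2\leq b^d\,r\mu\kappa^d$, where $b$ depends only on $d$.

It remains to see that $r\leq N$. Take $0\neq z\in A_1$. Its reduced norm is a nonzero homogeneous element of $R$ of degree $N$, and so $r$ divides $N$.
\end{proof}

\section{Gorenstein algebras and families}\label{GOR}

The hypotheses of Theorem~\ref{thm:psef} can often be read off from the dualizing module. Assume for now that $A$ satisfies Hypothesis~\ref{hyp} and is a maximal order, so that $Z(A)=R$. We call $A$ \emph{log terminal} if $(X,\Delta)$ is klt. This is the usual mild condition on the singularities of an order. For its relation to finite global dimension, see \cite{SV2,IY}.

Fix a canonical divisor $K_X=\sum k_EE$. By \cite[Theorem~2.8]{Wa}, the graded canonical module $\omega_R$ is the graded divisorial ideal of $R$ whose valuation at $\pp_E$ is
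\[
-q_E\bigl(k_E+1-1/q_E\bigr).
\]
The reduced trace identifies $\omega_A=\Hom_R(A,\omega_R)$ with the graded fractional ideal $\{x\in Q:\tr(xA)\subseteq\omega_R\}$. Let $\omega_A^{(m)}$ be the reflexive hull of its $m$th power. The \emph{$m$th plurigenus} of $A$ is the dimension of the degree zero part of $\omega_A^{(m)}$.

\begin{proposition}\label{prop:pluri}
Let $A$ be a log terminal maximal order. Suppose that $\omega_A^{(m)}$ contains a nonzero homogeneous element of degree $j\leq0$, for some $m\geq1$. Then the canonical class of $A$ is pseudo-effective. If $j<0$, it is big.
\end{proposition}

\begin{proof}
Call the element $z$, and let $J$ be the radical of $A_{\pp_E}$. The residue characteristic is zero, so the inverse different of $A_{\pp_E}$ is exactly $J^{1-f_E}$. Thus $\omega_A$ localises to $J^{1-f_E}\omega_R$. A generator of $J$ has reduced norm of valuation $N/f_E$. Therefore
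\[
v_E(\Nrd z)\ \geq\ -mN\Bigl(1-\frac1{f_E}+q_E\Bigl(k_E+1-\frac1{q_E}\Bigr)\Bigr)\ =\ -mNq_E\Bigl(k_E+1-\frac1{n_E}\Bigr).
\]
Write $\Nrd z=\phi\,u^{Nj/r}$ with $\phi\in\kk(X)^\times$. By \eqref{eq:val}, the inequality says that
\[
\operatorname{div}\phi+Nj\,L+mN(K_X+\Delta)\geq0 .
\]
Hence $K_X+\Delta$ is $\QQ$-linearly equivalent to the sum of an effective divisor and $(-j/m)L$. Now apply Remark~\ref{rem:psef}(1).
\end{proof}

\begin{corollary}\label{cor:gor}
Let $A$ be a log terminal maximal order with $A_1\neq0$. Suppose that $A$ is Artin--Schelter Gorenstein with parameter $\ell$. If $\ell=0$ then $N^2\leq c\,\mu r^{d+1}$, and if $\ell<0$ then $N\leq c\,\mu|\ell|^d$. Here $c$ is the constant of Theorem~\ref{thm:psef}.
\end{corollary}

\begin{proof}
By the Gorenstein condition and local duality, $A$ is a Cohen--Macaulay $R$-module, and $\omega_A$ is free as a right $A$-module on one generator of degree $\ell$. Consequently $h_A(t^{-1})=(-1)^{d+1}t^{\ell}h_A(t)$, which gives $\kappa=-\ell$. Now combine Proposition~\ref{prop:pluri} with Theorem~\ref{thm:psef}.
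\end{proof}

Finally we pass to families. Let $S$ be an irreducible affine variety. By a \emph{flat family} we mean a graded $\sO(S)$-algebra $\mathcal A$ such that $\mathcal A_0=\sO(S)$ and each $\mathcal A_n$ is a finitely generated projective module. The fibres $A_s$ then all have the same Hilbert series.

\begin{corollary}\label{cor:family}
Let $\mathcal A$ be a flat family whose generic fibre is not PI. Then there is a dense open subset $U\subseteq S$ such that the following hold whenever $s\in U$ and $A_s$ satisfies Hypothesis~\ref{hyp}.
\begin{enumerate}
\item If $\mathcal A_1\neq0$, then the canonical class of $A_s$ is not big.
\item Suppose that $\mathcal A$ has a central element of degree $\gamma>0$ that is nonzero in each fibre. Then $\Proj Z(A_s)$ is uniruled, and the canonical class of $A_s$ is not pseudo-effective. In particular, if $A_s$ is a log terminal maximal order, then all of its plurigenera vanish.
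\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $d$, $\mu$ and $\kappa$ are the same for all fibres, and in Part (2) we have $r\leq\gamma$. By Theorems~\ref{thm:curves} and~\ref{thm:psef} and Proposition~\ref{prop:pluri}, there is an integer $N_0$ such that any fibre for which a conclusion fails has PI degree at most $N_0$. Such a fibre satisfies the standard identity of degree $2N_0$.

This identity is multilinear, so it holds in $A_s$ if and only if certain sections of the vector bundles $\mathcal A_n$ vanish at $s$. The points where it holds thus form a closed subset of $S$. This subset is proper because the generic fibre is not PI. Let $U$ be its complement.
\end{proof}

\section{Examples}\label{EXAMPLES}

We close with some examples which show the limits of the results above.

\begin{example}\label{ex:sharp}
The exponent in Theorem~\ref{thm:curves} is optimal for $d=2k$. Let $q$ be a primitive $n$th root of unity. Let $A$ be the tensor product of $\kk[g]$ with $k$ copies of $\kk\langle x,y\rangle/(xy-qyx)$, with all generators in degree one. Then $\mu=r=1$ and $\kappa=-d-1$, while $N=n^k$.

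The centre is the polynomial ring on $g$ and the $n$th powers of the other generators. So $X=\PP^d$, and $nL$ is the class of a hyperplane. Every curve $C\subset X$ therefore satisfies $L\cdot C\geq1/n=N^{-2/d}$. Here $\Delta$ is $1-1/n$ times the sum of the $d+1$ coordinate hyperplanes, and equality holds in Proposition~\ref{prop:numerics}.
\end{example}

\begin{example}
Let $A$ be a quadratic Sklyanin algebra of dimension three whose automorphism has order $n$ prime to $3$. Then $N=n$ and $r=1$, while $X=\PP^2$ and $nL$ is the class of a line; see \cite{ATV,ST}. A general line has $L$-degree $1/n$. The construction of Corollary~\ref{cor:modules} turns it into a module of multiplicity one.
\end{example}

\begin{example}\label{ex:r}
Let $\tau$ be a translation of order $n$ on an elliptic curve $E$, and let $B=B(E,\mathcal M,\tau)$ with $\deg\mathcal M=3$. The Hilbert series of $B$ does not depend on $n$, but $N=r=n$ and $X=E/\langle\tau\rangle$ contains no rational curves. So $r$ cannot be omitted from Theorem~\ref{thm:curves} or from Theorem~\ref{thm:psef}(1). Indeed, the two sides of the latter inequality have the same order of growth in this example.

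For the polynomial extension $B[g]$, with $\deg g=1$, we have $r=1$ and $N=n$. The variety $X$ is now a cone over $E/\langle\tau\rangle$, and its rulings have $L$-degree $1/n$. Thus the centre need not be birational to a smooth rationally connected variety, however large the PI degree.
\end{example}

\section*{Index of Notation}
\noindent
$\mu$, $\kappa$, $N$, $r$, $\delta(X)$ \dotfill Section~\ref{INTRO}\\
$Q$, $R$, $X$, $H$, $L$, $q_E$, $f_E$ \dotfill Section~\ref{BASIC}\\
$n_E$, ramification divisor $\Delta$ \dotfill Definition~\ref{def:Delta}\\
Resolution, $c_1(d,m)$ \dotfill Section~\ref{VOLUME}\\
Pseudo-effective or big canonical class, $\Phi$, $\Gamma_{\leq t}$ \dotfill Section~\ref{PSEF}\\
Log terminal, $\omega_A^{(m)}$, plurigenus, flat family \dotfill Section~\ref{GOR}

\end{document}
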